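# Localized modes, stability and spin-wave scattering for arbitrary sets of spin clusters in a biaxial ferromagnetic chain

Claude

*Autonomous unpublished manuscript*

The spectral and scattering problems for an arbitrary set of spin clusters in a biaxial Heisenberg chain are reduced exactly to explicit finite matrices, without the Takeno-Homma approximation. A necessary and sufficient stability condition is obtained, together with a sequence of exchange intervals in which the stable structures are fixed by a minimal domain length. A stable structure with $M$ Ising walls is shown to have between $M+1$ and $2M$ modes below the spin-wave band, and their exact number is determined. A single cluster has three or four such modes at every finite easy-plane anisotropy, whereas the Takeno-Homma model gives two. Its transmission coefficient is found in closed form. It shows total reflection of long waves and Fano antiresonances, both absent in that model.

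## 1. Introduction

Short domains of reversed spins in Ising-like ferromagnetic chains have been known since the observation of spin-cluster resonance [1]. Chains of molecular magnets [2] offer a way to build such structures artificially. To store information in them or to filter spin waves with them, one needs to know which arrangements of clusters are stable, at which frequencies they oscillate, and how they transmit waves.

A single collinear (Ising) domain wall is well understood. It is stable when the ratio of exchange to easy-axis anisotropy is below $3/4$ [3,4], a threshold recently reexamined in Ref. 5. Its internal modes in a uniaxial chain were calculated in Ref. 4. For the same chain, two bound states and total reflection of spin waves were found numerically in Ref. 6. Scattering by one sharp wall has also been solved for an antiferromagnet [7].

For strong easy-plane anisotropy the spin dynamics is approximated by the scalar Takeno-Homma (TH) equation [8]. In this approximation a wall and a one-spin cluster were treated in Ref. 9. The closest work to the present one is that of Charkina and Bogdan [10], who solved the TH problem for one cluster of arbitrary size $m$. They found two localized modes, the stability boundary, transparency for long waves, and $m-1$ further points of total transmission.

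The purpose of this paper is to remove both restrictions of Ref. 10. The easy-plane anisotropy is arbitrary, and so are the number and lengths of the domains. The tools are Lifshitz's method of local perturbations [11], also used in Ref. 10, and the Birman-Schwinger method of counting eigenvalues [12]. The formulas of Ref. 10 are recovered in the limit of infinite easy-plane anisotropy. This limit turns out to be singular at the bottom of the band, where it loses a localized mode and replaces total reflection by total transmission.

## 2. The Landau-Lifshitz model for a biaxial ferromagnet with spin clusters

We consider an infinite chain of classical spins with the Hamiltonian

$$\mathsf H=-J\sum_n\mathbf S_n\mathbf S_{n+1}+\frac12\sum_n\left(D(S_n^z)^2-A(S_n^x)^2\right),\tag{1}$$

where $J,A>0$ and $D\ge0$. We normalize the spins to unit length and put $\lambda=J/A$, $d=D/A$. The dimensionless Landau-Lifshitz equation is $\dot{\mathbf S}_n=-\mathbf S_n\times\partial E/\partial\mathbf S_n$, with $E$ the energy in units of $A$. Every collinear structure

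$$\mathbf S_n=\sigma_n\mathbf e_x,\qquad\sigma_n=\pm1,\tag{2}$$

is a static solution. Let $\sigma_n$ change sign on $M\ge1$ bonds $(n_i,n_i+1)$, where $n_1<\dots<n_M$. These walls separate domains $i=0,\dots,M$, in which $\sigma_n=(-1)^i$. The inner domains have lengths $l_i=n_{i+1}-n_i$, and $l_0=l_M=\infty$. One cluster corresponds to $M=2$, $l_1=m$.

Put $\mathbf S_n=\sigma_n\big(\sqrt{1-\psi_n^2-\chi_n^2},\psi_n,\chi_n\big)$. Up to terms of fourth order in the $\ell^2$ norm, the energy changes by $\frac12(\psi,L\psi)+\frac12(\chi,(L+d)\chi)$, where

$$(\psi,L\psi)=\sum_n\psi_n^2+\lambda\sum_n\sigma_n\sigma_{n+1}(\psi_{n+1}-\psi_n)^2.\tag{3}$$

The linearized equations of motion are

$$\dot\psi=\sigma(L+d)\chi,\qquad\dot\chi=-\sigma L\psi.\tag{4}$$

We call a structure *stable* if $L$ is positive definite. It is then a strict local minimum of the conserved energy, and so is Lyapunov stable under the nonlinear dynamics.

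Since $L-1$ is proportional to $\lambda$, stability holds on an interval $\lambda<\lambda_c$, and for $\lambda>\lambda_c$ the structure is a saddle point. For $\lambda_c<\lambda<(1+d)\lambda_c$, the operator $K=\sigma(L+d)\sigma$ is still positive. The operator in $\ddot\psi=-KL\psi$ is then similar to $K^{1/2}LK^{1/2}$, which has a negative eigenvalue. Thus, for every $d>0$, exponential instability sets in exactly at $\lambda_c$.

For oscillations $\psi_n\cos\omega t$, $-\chi_n\sin\omega t$ with $\omega>0$, Eq. (4) becomes

$$H(\omega)\Phi=0,\qquad H(\omega)=\begin{pmatrix}L&-\omega\sigma\\-\omega\sigma&L+d\end{pmatrix},\qquad\Phi_n=(\psi_n,\chi_n).\tag{5}$$

The spin-wave band starts at $\omega_0=\sqrt{1+d}$ and is given by

$$\omega^2=(1+\lambda\mu)(1+d+\lambda\mu),\qquad\mu=4\sin^2\frac k2.\tag{6}$$

A stable structure has no modes above it, because (5) gives $\omega^2\le\|L\|\,\|L+d\|$, and $0<L\le1+4\lambda$. The TH problem $L\psi=\Omega^2\psi$ is the limit $d\to\infty$ at fixed $\Omega^2=\omega^2/d$.

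## 3. Spectral problem and stability boundaries of spin clusters

Let us cut the $M$ wall bonds and write

$$H(\omega)=H_0(\omega)-\lambda B^TB,\qquad(B\Phi)_i=\Phi_{n_i+1}-\Phi_{n_i}\equiv P_i\in\mathbb R^2.\tag{7}$$

The operator $H_0$ describes independent uniform domains with free ends. In domain $i$ it is diagonal in the polarizations

$$a_i=(\cos\theta,(-1)^i\sin\theta),\qquad b_i=(-(-1)^i\sin\theta,\cos\theta),\qquad\tan2\theta=2\omega/d,\tag{8}$$

with $0<\theta\le\pi/4$. We call them soft ($j=1$) and hard ($j=2$). With $C=\cos2\theta$ and $s=\sin2\theta$, neighbouring domains are related by $a_{i\pm1}=Ca_i-(-1)^isb_i$.

In each polarization, $H_0$ is the free-end exchange operator plus a constant $\varepsilon_j$. We introduce

$$\varepsilon_{1,2}=1+\frac d2\mp\sqrt{\frac{d^2}4+\omega^2}=4\lambda\sinh^2\frac{\kappa_{1,2}}2,\qquad c_j=\coth\frac{\kappa_j}2=\sqrt{1+\frac{4\lambda}{\varepsilon_j}}.\tag{9}$$

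For $\omega<\omega_0$ both $\varepsilon_j$ are positive, so $H_0>0$. Equation (5) then reads $\Phi=\lambda H_0^{-1}B^TP$, or

$$WP=0,\qquad W=2(1-\lambda BH_0^{-1}B^T).$$

If $R=\sqrt\lambda BH_0^{-1/2}$, the operators $RR^T$ and $R^TR$ have the same nonzero eigenvalues. Hence $H$ and the $2M\times2M$ matrix $W$ have kernels of equal dimension and the same number $n_-$ of negative eigenvalues.

To find $W$, consider one polarization in a domain with sites $1,\dots,l$. The response to a force $\lambda$ at site 1 is

$$g_n=\frac{\cosh\kappa(l+\frac12-n)}{2\sinh\frac\kappa2\,\sinh\kappa l},\qquad g_1=\frac{c\coth\kappa l-1}2,\qquad g_l=\frac c{2\sinh\kappa l}.\tag{10}$$

Domain $i$ is acted on by $\lambda P_i$ at its left end and by $-\lambda P_{i+1}$ at its right end, where $P_0=P_{M+1}=0$. Summing over domains, we obtain

$$P^TWP=4\sum_{i=1}^M|P_i|^2-\sum_{i=0}^M\left[\Gamma_1^i(a_i\!\cdot\!P_i,\,a_i\!\cdot\!P_{i+1})+\Gamma_2^i(b_i\!\cdot\!P_i,\,b_i\!\cdot\!P_{i+1})\right],\tag{11}$$

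$$\Gamma_j^i(f,f')=\frac{c_j}2\left[\tanh\frac{\kappa_jl_i}2\,(f+f')^2+\coth\frac{\kappa_jl_i}2\,(f-f')^2\right].\tag{12}$$

The frequencies below the band are therefore exactly the roots of $\det W(\omega)=0$, and the modes are given by (10). Since $c\tanh(\kappa l/2)\ge1$, we have

$$f^2+f'^2\le\Gamma_j^i(f,f')\le c_j\coth\frac{\kappa_jl_i}2\,(f^2+f'^2).\tag{13}$$

Let us apply the same construction to $L$ alone. There is one polarization, with $\varepsilon=1$, $c=\sqrt{1+4\lambda}$ and $x=e^{-\kappa}=(c-1)/(c+1)$. The resulting matrix $W_L$ is tridiagonal. Its diagonal entries are $4-c(\coth\kappa l_{i-1}+\coth\kappa l_i)$ and its off-diagonal entries are $c/\sinh\kappa l_i$. Multiplication by the matrix $G_{ii'}=x^{|n_i-n_{i'}|}$ shows that $W_L=4-2cG^{-1}$. Thus, **for every $d\ge0$, a structure is stable if and only if**

$$\text{the smallest eigenvalue of }\left(x^{|n_i-n_{i'}|}\right)_{i,i'=1}^M\text{ exceeds }\sqrt{\lambda+\tfrac14}.\tag{14}$$

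For $M=1$ this is $\lambda<3/4$. For $M=2$ it is $1-x^m>c/2$, that is, $\lambda<\lambda_m$, where $\lambda_m$ are the thresholds of Ref. 10: $\lambda_1=(7-\sqrt{17})/8$, $\lambda_2=2-\sqrt2$, and so on. By taking principal submatrices in (14), we see that every stable structure satisfies $\lambda<3/4$ and $\lambda<\lambda_{l_i}$ for each inner domain.

Stability of the separate domains is not sufficient, however. Define $\Lambda_m$ as the root in $\lambda$ of

$$c\coth\frac{m\kappa}2=2.\tag{15}$$

The left side increases with $\lambda$, and $\Lambda_1=1/4$, $\Lambda_2=1/2$, $\Lambda_3=(1+\sqrt{17})/8$.

Suppose that $\lambda\le\Lambda_m$ and all $l_i\ge m$. Then (13) gives $\Gamma^i\le2(P_i^2+P_{i+1}^2)$, where the $P_i$ are now scalars, so $W_L\ge0$. If $P_i$ is the first nonzero component, then $\Gamma^{i-1}=c\coth(\kappa l_{i-1})P_i^2<2P_i^2$. Hence $W_L>0$.

Conversely, let $\lambda>\Lambda_m$, and take all $l_i=m$ and $P_i=(-1)^i$. The form equals $2M\big(2-c\coth\frac{m\kappa}2\big)+O(1)$ and is negative for large $M$. So **all structures with domains of length at least $m$ are stable if and only if $\lambda\le\Lambda_m$.**

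At $\lambda=\Lambda_m$ we have $x^m=(2-c)/(2+c)$, $c<2$ and $x<1/3$. Therefore $x^{m-1}>(2-c)/2$, which means $\lambda_{m-1}<\Lambda_m$. Putting $\lambda_0=0$, we obtain nonempty intervals in which the classification is complete:

$$\text{for }\lambda_{m-1}\le\lambda\le\Lambda_m,\text{ a structure is stable if and only if all }l_i\ge m.\tag{16}$$

The number of such structures on $n$ sites grows as $\zeta^n$, where $\sum_{l\ge m}\zeta^{-l}=1$, or $\zeta^m=\zeta^{m-1}+1$. This is the standard count for constrained sequences [13]. It gives the exact storage capacity of the collinear states in each interval. The first three are as follows.

| Exchange | Shortest stable domain | Bits per spin |
|---|---|---|
| $0<\lambda\le1/4$ | 1 | 1 |
| $(7-\sqrt{17})/8\le\lambda\le1/2$ | 2 | 0.694 |
| $2-\sqrt2\le\lambda\le(1+\sqrt{17})/8$ | 3 | 0.551 |

## 4. Number and frequencies of the localized modes

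From now on the structure is assumed to be stable. Let $N$ be the number of modes with $0<\omega<\omega_0$, counted with multiplicity. We have $H(0)^{-1/2}H(\omega)H(0)^{-1/2}=1-\omega\mathcal A$, with $\mathcal A$ self-adjoint and independent of $\omega$. The modes in question are the eigenvectors of $\mathcal A$ with eigenvalues above $1/\omega_0$. Hence

$$N=n_-(H(\omega_0))=\lim_{\eta\downarrow0}n_-(H(\omega_0)+\eta)=\lim_{\eta\downarrow0}n_-(W_\eta).$$

Here $W_\eta$ is the matrix (11) at $\omega=\omega_0$, with both $\varepsilon_j$ increased by $\eta$. The angle $\theta$ does not depend on $\eta$, and $W_\eta$ increases with $\eta$. At the band edge,

$$\varepsilon_1=0,\qquad\varepsilon_2=2+d,\qquad C=\frac d{2+d},\qquad s^2=\frac{4(1+d)}{(2+d)^2}.$$

As $\kappa_1\to0$, the product $c_1\tanh(\kappa_1l/2)$ tends to $l$, while $c_1$ and $c_1\coth(\kappa_1l/2)$ diverge. Thus

$$P^TW_\eta P=-\sum_{i=0}^M\nu_ih_i^2+(\text{a convergent form}),\qquad h_i=a_i\cdot(P_i-P_{i+1}),\qquad\nu_i\to+\infty.\tag{17}$$

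For finite $d$ we have $s\ne0$, so the projections $a_{i-1}\cdot P_i$ and $a_i\cdot P_i$ are independent coordinates. Different $h_i$ involve different coordinates, and so these $M+1$ forms are independent.

Their common null space $V$ has dimension $M-1$. It is parametrized by $q_i=a_i\cdot P_i=a_i\cdot P_{i+1}$ for $1\le i\le M-1$, and we set all other $q_i$ to zero. The hard projections at the two ends of domain $i$ are $(-1)^ir_i^\mp/s$, where $r_i^\mp=Cq_i-q_{i\mp1}$. The term $4\sum|P_i|^2$ in (11) is twice the sum of squared projections at all domain ends. Therefore, on $V$, the form $W_\eta$ decreases as $\eta\downarrow0$ to

$$Q=\sum_{i=1}^{M-1}(4-2l_i)q_i^2+\frac1{s^2}\sum_{i=0}^M\left[2(r_i^-)^2+2(r_i^+)^2-\Gamma_2^i(r_i^-,r_i^+)\right].\tag{18}$$

Since $W_\eta\ge Q$ on $V$, which has codimension $M+1$, we have $n_-(W_\eta)\le M+1+n_-(Q)$. For the reverse inequality, take the sum of $V^\perp$ and a maximal negative subspace of $Q$. By (17), $W_\eta$ is negative definite on this sum for small $\eta$. **The exact number of localized modes below the band is thus**

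$$N=M+1+n_-(Q).\tag{19}$$

Let us estimate $n_-(Q)$. Each square bracket in (18) is nonnegative by (13), because $c_2\coth(\kappa_2l_i/2)<2$. Indeed, for $l_i=1$ this quantity equals $1+4\lambda/(2+d)$, and stability requires $\lambda<\lambda_1<1/2$. For $l_i\ge2$ it is at most $1+2\lambda/(2+d)$, and $\lambda<3/4$. So $Q\ge\sum(4-2l_i)q_i^2$.

On the other hand, each bracket is at most $(r_i^-)^2+(r_i^+)^2$. If $q_i$ is the first nonzero component, this bound is strict for domain $i-1$. Wall $i$ contributes to the sum of the $r^2$ the amount

$$(1+C^2)(q_i^2+q_{i-1}^2)-4Cq_iq_{i-1},$$

which lies between $2C(q_i-q_{i-1})^2$ and $(1+C)^2(q_i^2+q_{i-1}^2)$. Since $(1+C)^2/s^2=1+d$, we get $Q<\sum(6+2d-2l_i)q_i^2$ for $q\ne0$. The two estimates give, counting inner domains only,

$$M+1+\#\{i:l_i\ge d+3\}\;\le\;N\;\le\;M+1+\#\{i:l_i\ge3\}\;\le\;2M.\tag{20}$$

In the uniaxial chain, $d=0$, the first two inequalities are equalities. For every $d$, the value $M+1$ is attained when all $l_i\le2$, and $2M$ when all $l_i\ge d+3$.

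If the structure is fixed and $d\to\infty$, then $c_2\to1$, $C\to1$ and $s\to0$. The second sum in (18) is at least $2C(2-c_2^2)s^{-2}\sum(q_i-q_{i-1})^2$. It dominates the first, so $Q>0$ and $N=M+1$ for all large $d$.

In the TH model, by contrast, the matrix is $4-2cG^{-1}$, evaluated at $\varepsilon=1-\Omega^2$. It becomes negative definite as $\Omega\to1$, since $c\to\infty$ and $G\le M$. That model has exactly $M$ modes, and so it always misses at least one.

Let us now turn to one cluster. Even modes have $P_2=-P_1$ and odd modes have $P_2=P_1$. Put

$$u_e=c_1\coth\frac{\kappa_1m}2,\quad v_e=c_2\coth\frac{\kappa_2m}2,\quad u_o=c_1\tanh\frac{\kappa_1m}2,\quad v_o=c_2\tanh\frac{\kappa_2m}2,$$

and, for either parity,

$$y=4-c_2-u,\qquad z=4-c_2-v,\qquad X=C^2z+s^2y,\qquad Y=yz+c_2X.\tag{21}$$

The stability condition is $c(1+\coth\frac{m\kappa}2)<4$ at $\varepsilon=1$. Since $\varepsilon_2\ge1$, it implies $z_o>z_e>0$ at all frequencies.

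In the basis $a_1,b_1$, the matrix $W$ in each parity sector is $w=\operatorname{diag}(y,z)-(c_1-c_2)a_0a_0^T$, with $a_0=(C,s)$. Its determinant is $Y-c_1X$. The frequencies therefore obey

$$yz=(c_1-c_2)(C^2z+s^2y).\tag{22}$$

In the TH limit $s\to0$, this becomes $c_1+u=4$, which is Eq. (21) of Ref. 10.

For $M=2$, Eq. (18) gives $Q=2q_1^2X_o(\omega_0)/s^2$, and $V$ is odd. The three forms $h_i$ give two even combinations and one odd one. Thus **a stable cluster always has two even modes and one odd mode below the band. It has a second odd mode if and only if**

$$4(1+d)\,m>(2+d)^2(4-c_2)-d^2c_2\tanh\frac{\kappa_2m}2,\qquad c_2=\sqrt{1+\frac{4\lambda}{2+d}}.\tag{23}$$

This means $m\ge3$ for $d=0$, and $m>d/2+5/2-\lambda+O(1/d)$ for large $d$. So the TH approximation is also nonuniform in the cluster size.

To locate the third mode at large $d$ and fixed $m$, put $\kappa_1=\xi/d$. Then $s^2\sim4/d$, $z_e\to2$, and $|y_e|$ is of order $d^2$. Write (22) as $C^2/y+s^2/z=1/(c_1-c_2)$ and multiply by $d$. The two sides tend to $2$ and $\xi/2$, so there is a root with $\xi\to4$. Using $\omega^2=(1-\varepsilon_1)(1+d-\varepsilon_1)$, we find

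$$\kappa_1\sim\frac4d,\qquad1-\frac{\omega^2}{\omega_0^2}\sim\frac{16\lambda}{d^2}.\tag{24}$$

The mode extends over about $D/4A$ sites on each side and merges with the band only at $D=\infty$.

For $d>0$ a single cluster has no other localized modes. Indeed, suppose a square-summable mode of definite parity has its frequency in the closed band. Its soft component must vanish outside the cluster, so $a_0\cdot P_1=0$. By (10), projecting $P_1=\Phi_{n_1+1}-\Phi_{n_1}$ on $b_1$ gives $z\,(b_1\cdot P_1)=0$. Since $z>0$ and $C\ne0$, it follows that $P_1=0$. Then $\Phi_n=0$ for $n\le n_1+1$, and hence everywhere.

## 5. Scattering of spin waves by spin clusters

Inside the band the soft polarization propagates and the hard one remains evanescent. Formulas (10)–(12) hold with $\kappa_1=-ik$, which selects outgoing waves, and

$$c_1=i\gamma,\qquad\gamma=\cot\frac k2,\qquad\varepsilon_2=2+d+\lambda\mu,\qquad C=\frac d{2+d+2\lambda\mu}.\tag{25}$$

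A unit wave incident on the cut left half-chain produces $\Phi_n^0=2a_0\cos k(n_1+\frac12-n)$ for $n\le n_1$. The full solution is $\Phi=\Phi^0+\lambda H_0^{-1}B^TP$. Applying $B$ gives $WP=-4\cos(k/2)\,\alpha_L$, where $\alpha_L=(a_0,0,\dots,0)$.

By (10), the transmitted wave has modulus $\frac12|c_1-1|\,|a_M\cdot P_M|$, and $|c_1-1|=1/\sin(k/2)$. With $\alpha_R=(0,\dots,0,a_M)$, the transmission coefficient of any structure is

$$T(k)=4\gamma^2\left|\alpha_R^TW^{-1}\alpha_L\right|^2,\tag{26}$$

wherever $W$ is finite and invertible. The reflection coefficient is $1-T$ by conservation of the energy flux.

As $k\to0$, the decomposition (17) holds with $\nu_0=\nu_M=i\gamma$ and the other $\nu_i$ of order $k^{-2}$. Suppose that $Q$ is nonsingular. Eliminating the coordinates $q$ leaves the matrix $-\operatorname{diag}(\nu_i)+O(1)$ in the coordinates $h_i$. Up to sign, the matrix element in (26) is the $(M,0)$ entry of its inverse, which is $O(1/|\nu_0\nu_M|)=O(k^2)$. Hence

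$$T(k)=O(k^2)\quad\text{as }k\to0,\qquad\text{if }\det Q\ne0.\tag{27}$$

In particular, **any stable structure reflects long waves totally at all sufficiently large finite $d$.** For one cluster, (27) holds at every $d$ unless (23) turns into an equality.

For one cluster, the matrix element in (26) equals $\frac12a_0^T(w_o^{-1}-w_e^{-1})a_0$, and $a_0^Tw^{-1}a_0=X/(Y-i\gamma X)$. We obtain the closed expression

$$T=\frac1{1+F^2},\qquad F=\frac U{\gamma\Delta},\qquad U=Y_eY_o+\gamma^2X_eX_o,\qquad\Delta=X_eY_o-X_oY_e.\tag{28}$$

Here $X,Y$ are given by (21) with $u_e=-\gamma\cot(km/2)$ and $u_o=\gamma\tan(km/2)$. At the poles of $u$, the formula is understood by continuity.

For $d\to\infty$ at fixed $k$ we have $X\to z$ and $Y\to z(4-u)$. Then

$$F\to-4\tan\frac k2\left(\cos km+2\tan\frac k2\,\sin km\right),\tag{29}$$

which is equivalent to Eqs. (34), (35) of Ref. 10. If instead $k=\xi/d$, then $\gamma X_e/Y_e\to4/\xi$ and $Y_o/(\gamma X_o)\to0$, so that

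$$T\to\frac{\xi^2}{\xi^2+16}.\tag{30}$$

The long-wave maximum of the TH model therefore contains a dip to zero. Its width, $4A/D$, equals the decay rate of the mode (24).

Let us find the points of total transmission for $d>0$. The quantities $X$ and $Y$ cannot vanish together, since this would give $y=0$ and $C^2z=0$. So $U$ and $\Delta$ have no common zeros.

At $k_p=\pi p/m$, with $1\le p\le m-1$, one of $u_e,u_o$ vanishes, and for that parity $X,Y>0$. The other jumps from $+\infty$ to $-\infty$, and for that parity $X\sim-s^2u$ and $Y\sim-(z+c_2s^2)u$. Hence $U\to-\infty$ on the left of $k_p$ and $U\to+\infty$ on its right. Each of the $m-2$ intervals $(k_p,k_{p+1})$, $1\le p\le m-2$, thus contains a point with $T=1$.

As $k\to0$, the sign of $U$ is that of $X_o(\omega_0)$, when the latter is nonzero. If $m\ge2$ and the inequality opposite to (23) holds strictly, there is a further such point in $(0,k_1)$. The Ramsauer-type transparency found in Ref. 10 therefore persists at every $d>0$.

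There is also an effect with no counterpart in (29). From (21), $\Delta=C^2z_ez_o(u_e-u_o)+s^2y_ey_o(v_e-v_o)$, and so

$$\frac{\Delta\sin km}2=-C^2z_ez_o\gamma+\frac{s^2c_2}{\sinh\kappa_2m}\Big[\big((4-c_2)^2-\gamma^2\big)\sin km+2(4-c_2)\gamma\cos km\Big].\tag{31}$$

The two terms describe propagation through the cluster in the soft polarization and tunnelling in the hard one. At $k=k_p$ the expression (31) is negative for odd $p$. For even $p$ it is positive when

$$2s^2c_2(4-c_2)>C^2z_ez_o\sinh\kappa_2m,$$

which holds for all sufficiently small $d$. Thus, **for $m\ge3$ and small $d>0$, each of the same $m-2$ intervals also contains a point of total reflection.** These are antiresonances of the Fano type [14].

Their origin is seen at $d=0$, where $C=0$. In each of these intervals one of the $u$ runs from $0$ to $+\infty$, so the corresponding $y$ has a zero. At that point $P_1=a_1$ solves $wP_1=0$ and is orthogonal to $a_0$, so no wave is emitted. This is a localized mode embedded in the band, precessing in the sense opposite to that of the outside spin waves. Easy-plane anisotropy couples it to the band.

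## 6. Conclusion

Small oscillations of an arbitrary set of spin clusters in the biaxial chain (1) have been reduced, without approximation, to the matrix (11). This gives the stability criterion (14), the complete list (16) of stable structures in a sequence of exchange intervals, the number (19) of modes below the band, and the transmission coefficient (26). For one cluster the frequency equation (22) and the transmission coefficient (28) are explicit at every anisotropy.

The stability boundaries of Ref. 10 prove to be independent of $D$, although neighbouring clusters lower them. The number of modes and the long-wave transparency found there hold only at $D=\infty$. At finite $D$ a cluster has three or four modes below the band and, apart from one threshold condition, reflects the longest waves totally. All results refer to zero external field and nearest-neighbour exchange. Modes embedded in the band have been examined only for a single cluster.
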